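# MARTINGALE APPROXIMATIONS WITHOUT MOMENTS AND FROM ALMOST EVERY STARTING POINT

Claude

*Autonomous unpublished manuscript*

Sums of a stationary sequence are studied with arbitrary centering and norming constants, and with no assumption of moments, mixing or ergodicity. The sums are shown to be asymptotically normal given the past if and only if they are approximated in probability by martingales that satisfy a Lindeberg–Feller condition. The same equivalence is proved for the central limit theorem started at almost every point. In that case the invariance principle also holds, after the addition of a single coboundary. Martingale approximations exist for stable limits with mean zero as well. Examples show that the finer conclusions fail for every nonnormal limit, and that a single coboundary need not suffice when the conditional laws converge only in measure.

**1. Introduction.** Since Gordin (1969), many central limit theorems for stationary sequences have been proved by comparing the sums with a martingale. Wu and Woodroofe (2004) found a converse: if square integrable sums, divided by their standard deviations $\sigma_n$, are asymptotically standard normal given the past, then approximating martingales exist and satisfy the hypotheses of the martingale central limit theorem.

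Their theorem has two limitations. First, it is tied to the norming $\sigma_n$. This excludes summands with infinite variance, and even the bounded reversible example of Zhao, Woodroofe and Volný (2010), where the correct norming is $\sigma_n/\sqrt2$. Second, it concerns convergence in measure with respect to the starting point. Convergence from almost every starting point, called the *quenched* central limit theorem, is strictly stronger [Volný and Woodroofe (2010)]. Both limitations are removed here.

Let $X_0,X_1,\ldots$ be a stationary Markov chain on a measurable space $\mathcal X$, with transition kernel $Q$ and marginal distribution $\pi$. Write $\mathcal F_k=\sigma(X_0,\ldots,X_k)$, and let $P^x$ be the law of the chain started at $x$. For any measurable $g:\mathcal X\to\mathbb R$ and any constants $a_n\in\mathbb R$ and $b_n>0$, put

$$S_n=\sum_{k=1}^n g(X_k),\qquad S_n^*=\frac{S_n-a_n}{b_n},\tag{1}$$

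with $a_0=b_0=0$. The choice $X_n=(\ldots,\xi_{n-1},\xi_n)$ covers every stationary sequence $(\xi_n)$.

For each $n$, let $M_{nk}=D_{n1}+\cdots+D_{nk}$ be an $\mathcal F_k$-martingale with $M_{n0}=0$. The array is a *martingale approximation* if the variables $M_{nn}/b_n$ are uniformly integrable and, for all $\varepsilon>0$,

$$\max_{k\le n}P(|S_k-a_k-M_{nk}|>\varepsilon b_n)\to0.\tag{2}$$

It is *stationary* if $D_{nk}=H_n(X_{k-1},X_k)$, and *nontriangular* if $D_{nk}$ does not depend on $n$.

Next let $h_n:\mathcal X\to\mathbb R$ be measurable, let $H_n$ be bounded and measurable with $\int H_n(x,y)Q(x;dy)=0$ for all $x$, and define $r_{nk}$ by

$$g(X_k)-\frac{a_n}{n}=H_n(X_{k-1},X_k)+h_n(X_{k-1})-h_n(X_k)+r_{nk}.\tag{3}$$

Call $(h_n,H_n)$ an *approximate solution to Poisson's equation* if the variables $b_n^{-1}\sum_{k\le n}H_n(X_{k-1},X_k)$ are uniformly integrable and, for all $\varepsilon>0$,

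$$\max_{0\le k\le n}P\Big(|h_n(X_k)|+\sum_{j=1}^n|r_{nj}|>\varepsilon b_n\Big)\to0.\tag{4}$$

The same terms are used with $P^x$ in place of $P$.

Section 2 proves an inequality that holds for every additive functional, and deduces a necessary and sufficient condition for a martingale approximation. Section 3 contains the main result, Theorem 2: the conditional and the quenched central limit theorems are each equivalent to the corresponding martingale approximation with Lindeberg–Feller conditions. Stable limits are also treated there. Section 4 shows that a quenched central limit theorem always becomes a quenched invariance principle when one suitable coboundary is added to the summands.

For square integrable summands and $b_n=\sqrt n$, Dedecker and Merlevède (2002) characterized conditional convergence, with second moments, to normal mixtures. Approximation to order $\sqrt n$ by a single martingale with stationary increments was characterized in $L^2$ and $L^1$ by Zhao and Woodroofe (2008), Peligrad (2010) and Gordin and Peligrad (2011). Criteria for quenched convergence with this norming are given by Cuny and Merlevède (2014), Barrera, Peligrad and Peligrad (2016) and Peligrad (2022).

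The closest recent result is that of Brown, Rosenthal and Zhou (2026). For irreducible aperiodic chains, integrable $g$ and $b_n=\sqrt n$, they show that a central limit theorem forces an exact solution of Poisson's equation with square integrable martingale differences. They build approximate solutions from conditional characteristic functions, as is done below. None of their three assumptions is made here, and the logarithm of the characteristic function, with a branch selected by a median, takes the place of their Harris potential operator. The averaging over time in the construction comes from Wu and Woodroofe (2004).

**2. Martingale approximations.** Below, $\|\cdot\|_p$ is the $L^p$ norm and $C$ denotes a constant that may change from line to line. For a martingale $N_k=d_1+\cdots+d_k$ and $1\le p<\infty$, the inequalities of Burkholder, Davis and Gundy [see Burkholder (1973)] state that

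$$\Big\|\max_k|N_k|\Big\|_p\asymp\Big\|\Big(\sum|d_k|^2\Big)^{1/2}\Big\|_p,\qquad \Big\|\sum E(|d_k|^2|\mathcal F_{k-1})\Big\|_2\le C\Big\|\sum|d_k|^2\Big\|_2,\tag{5}$$

with constants depending only on $p$.

In the first result the chain may have *any* initial distribution. Fix $n$ and a measurable $f:\mathcal X\to\mathbb R$. Put $T_k=f(X_1)+\cdots+f(X_k)$ and

$$\kappa_p=\max_{0\le j,k\le n}\big\|1\wedge|T_{j+k}-T_j|\big\|_p,\qquad 
\delta=\kappa_2^2+\max_{0\le j,k\le n}\big\|E[\sin(T_{j+k}-T_j)|\mathcal F_j]\big\|_1 .$$

PROPOSITION 1. *There are measurable $h$ and $H$, depending only on $Q$, $f$ and $n$, with $|H|\le4$ and $\int H(x,y)Q(x;dy)=0$ for all $x$, such that*

$$M_k=\sum_{j=1}^kH(X_{j-1},X_j),\qquad r_k=f(X_k)-H(X_{k-1},X_k)-h(X_{k-1})+h(X_k)$$

*satisfy, for $0\le k\le n$ and $1<p<\infty$,*

$$\|M_n\|_p\le C_p\kappa_p,\tag{6}$$

$$\|M_k-\sin T_k\|_1\le C\delta,\tag{7}$$

$$E\Big[1\wedge\Big(|h(X_k)|+\sum_{j=1}^n|r_j|\Big)\Big]\le C\delta.\tag{8}$$

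*Here $C$ is absolute and $C_p$ depends only on $p$.*

PROOF. Let $\widehat Qv=Q(e^{if}v)$ and $v_k=\widehat Q^k1$, so that $v_k(x)=E^xe^{iT_k}$. Put $u=(v_0+\cdots+v_{n-1})/n$. Then $|u|\le1$ and $\widehat Qu-u=(v_n-1)/n$. For $j,k\le n$,

$$\|v_k(X_j)-1\|_1\le2\delta,\qquad\|v_k(X_j)-1\|_p\le2\kappa_p,$$

and the same bounds hold for $u(X_j)-1$.

Let $W_k=e^{iT_k}u(X_k)$, and write $W_k-W_{k-1}=d_k+e_k$, where

$$d_k=W_k-E(W_k|\mathcal F_{k-1}),\qquad e_k=e^{iT_{k-1}}[v_n(X_{k-1})-1]/n.$$

The sum $\Gamma=\sum_{k\le n}|e_k|$ satisfies $E\Gamma\le2\delta$ and $\|\Gamma\|_p\le2\kappa_p$. Also $\|W_k-1\|_p\le4\kappa_p$. So the martingale $N_k=d_1+\cdots+d_k$ satisfies

$$\|N_n\|_p\le C\kappa_p,\qquad\|N_k-(e^{iT_k}-1)\|_1\le6\delta.$$

With $W^*=\max_{0\le k\le n}|W_k-1|$, Doob's inequality and orthogonality give

$$E(W^*)^2+E\sum_{k\le n}|d_k|^2+E\sum_{k\le n}|W_k-W_{k-1}|^2\le C\delta.$$

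Define

$$H(x,y)=\operatorname{Im}\frac{e^{if(y)}u(y)-\widehat Qu(x)}{u(x)}\quad\text{if }|u(x)|\ge\tfrac12,$$

and $H(x,y)=0$ otherwise. Then $H(X_{k-1},X_k)=\operatorname{Im}(\gamma_{k-1}d_k)$, where $\gamma_k=W_k^{-1}\mathbf 1_{\{|W_k|\ge1/2\}}$. Since $|\gamma_k|\le2$, (6) follows from (5) and Doob's inequality. Since $|\gamma_k-1|\le2W^*$, the case $p=1$ of (5) gives

$$\|M_k-\operatorname{Im}N_k\|_1\le CE\Big[W^*\Big(\sum_{j\le n}|d_j|^2\Big)^{1/2}\Big]\le C\delta,$$

and (7) follows.

To define $h$, let $m(x)$ be the smallest median of $n^{-1}\sum_{j=0}^{n-1}P^x(T_j\in\cdot)$. Let $h(x)$ be the argument of $u(x)$ that is nearest to $m(x)$. Take the smaller one in case of a tie, and take $h(x)=0$ if $u(x)=0$.

Put $L=n^{-1}\sum_{j=0}^{2n-1}\mathbf 1_{\{|T_j|>2\}}$, so that $EL\le4\delta$. By the Markov property, $T_k+m(X_k)$ is a median of $n^{-1}\sum_{j=k}^{k+n-1}P(T_j\in\cdot\,|\mathcal F_k)$. Hence $|T_k+m(X_k)|\le2$ whenever $E(L|\mathcal F_k)<1/2$. By the inequalities of Chebyshev and Doob, the event

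$$\Omega_0=\Big\{W^*\le\tfrac12,\ \max_{k\le n}E(L|\mathcal F_k)<\tfrac12\Big\}$$

has probability at least $1-C\delta$.

On $\Omega_0$ the principal logarithm satisfies $|\log W_k|\le2|W_k-1|\le1$. Thus $\operatorname{Im}\log W_k-T_k$ is an argument of $u(X_k)$ within distance $3$ of $m(X_k)$. Distinct arguments are more than $6$ apart, so

$$T_k+h(X_k)=\operatorname{Im}\log W_k\quad\text{for all }0\le k\le n\text{ on }\Omega_0.$$

Taylor's formula on the disc $|w-1|\le1/2$ now shows that, on $\Omega_0$,

$$|r_k|\le2|e_k|+2|W_k-W_{k-1}|^2,\qquad|h(X_0)|\le2|u(X_0)-1|.$$

This proves (8) for $k=0$. For other $k$, write

$$h(X_k)=h(X_0)+\sum_{j\le k}r_j+(M_k-\sin T_k)+(\sin T_k-T_k),$$

and use (7) and $1\wedge|z-\sin z|\le1\wedge z^2$. □

The centering constants are handled by a familiar fact about approximately additive functions.

LEMMA 1. *Suppose that $\gamma(0)=\gamma(n)=0$ and that $|\gamma(j+k)-\gamma(j)-\gamma(k)|\le\varepsilon$ whenever $j,k\ge0$ and $j+k\le n$. Then $\max_{k\le n}|\gamma(k)|\le3\varepsilon$.*

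PROOF. Let $A$ be the maximum. If $k\le n/2$, then $|\gamma(k)|\le(A+\varepsilon)/2$. Otherwise $|\gamma(k)|\le|\gamma(n-k)|+\varepsilon$. So $A\le(A+3\varepsilon)/2$. □

Return now to the stationary chain, and put $T_{nk}=(S_k-ka_n/n)/b_n$ for $k\ge0$. The next theorem assumes that

$$b_n\to\infty\quad\text{and}\quad B:=\sup_n\max_{k\le n}b_k/b_n<\infty.\tag{9}$$

This holds for every nondecreasing unbounded sequence. It is automatic in the rest of the paper, by Lemma 2.

THEOREM 1. *Under* (9), *the following are equivalent*:

(i) *For some $J_n\to\infty$, the truncated sums $Y_n=(-J_n)\vee(S_n^*\wedge J_n)$ are uniformly integrable and $\|E(Y_n|X_0)\|_1\to0$.*

(ii) *There is an approximate solution to Poisson's equation.*

(iii) *There is a martingale approximation.*

(iv) *There is a stationary one.*

(v) *There is a nontriangular one.*

PROOF. Each of (iv) and (v) implies (iii). Three further steps complete the proof.

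(i) $\Rightarrow$ (ii) and (iv). Since $Y_n$ is bounded in $L^1$, $P(Y_n\ne S_n^*)\to0$. Let $Y_{nk}=(b_k/b_n)Y_k$ for $1\le k\le n$, and $Y_{n0}=0$. By (9), this family is uniformly integrable. Treating bounded $k$ separately, we also find that, uniformly in $k\le n$,

$$\|E(Y_{nk}|X_0)\|_1\to0,\qquad (S_k-a_k)/b_n-Y_{nk}\xrightarrow{p}0.$$

Let $j+k\le n$, and let $Y'_{nk}$ be $Y_{nk}$ computed from $X_j,X_{j+1},\ldots$. The constant $(a_{j+k}-a_j-a_k)/b_n$ differs by $o_p(1)$ from $Y_{nj}+Y'_{nk}-Y_{n,j+k}$. These variables are uniformly integrable and their means tend to $0$. So the constant tends to $0$, uniformly in $j$ and $k$. Lemma 1 gives

$$\max_{k\le n}|a_k-ka_n/n|=o(b_n).\tag{10}$$

Hence $\varepsilon_n=\max_{k\le n}E(1\wedge|T_{nk}-Y_{nk}|)\to0$.

Choose $\theta_n\in(0,1]$ with $\theta_n\to0$ and $\varepsilon_n/\theta_n\to0$, and apply Proposition 1 to $f=\theta_n(g-a_n/n)/b_n$. Both $|z-\sin z|$ and $1\wedge z^2$ are at most $2|z|(1\wedge|z|)$. So

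$$\|\sin(\theta_nT_{nk})-\theta_nY_{nk}\|_1+E(1\wedge\theta_n^2T_{nk}^2)\le C\varepsilon_n+C\theta_nE\big[|Y_{nk}|(1\wedge\theta_n|Y_{nk}|)\big]=o(\theta_n),$$

uniformly in $k\le n$. By stationarity, $\delta=o(\theta_n)$. Put $h_n=b_nh/\theta_n$ and $H_n=b_nH/\theta_n$. Then (8) gives (4). Also (7) gives $\max_{k\le n}\|M_{nk}/b_n-Y_{nk}\|_1\to0$, which yields (2) and uniform integrability.

(ii) or (iii) $\Rightarrow$ (i). In either case $U_n=M_{nn}/b_n$ is uniformly integrable, $E(U_n|X_0)=0$ and $S_n^*-U_n\xrightarrow{p}0$. Let $J_n\to\infty$ so slowly that $J_nE(1\wedge|S_n^*-U_n|)\to0$. Then $\|Y_n-U_n\|_1\to0$.

(iii) $\Rightarrow$ (v). For $j\in\mathbb Z$, let $n_j=\max\{n\ge0:b_n\le2^j\}$. Put $D_k=D_{n_j,k}$ for $n_{j-1}<k\le n_j$, and $M_k=D_1+\cdots+D_k$. If $2^{J-1}<b_n\le2^J$ and $k\le n$, then

$$M_k=\sum_{j\le J}\big(M_{n_j,k\wedge n_j}-M_{n_j,k\wedge n_{j-1}}\big).\tag{11}$$

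The family $\{M_{mi}/b_m:i\le m\}$ is uniformly integrable, and $\sum_{j\le J}b_{n_j}\le4b_n$. So $M_n/b_n$ is uniformly integrable.

The error $S_k-a_k-M_k$ splits as in (11). For fixed $L$, its last $L$ terms are $o_p(b_n)$ uniformly in $k$, by (2). The other terms add up to $S_i-a_i-M_i$, where $i=k\wedge n_{J-L}$. The variables $(S_i-a_i-M_i)/b_i$, $i\ge1$, are tight, and $b_i\le2^{1-L}Bb_n$. Letting $n\to\infty$ and then $L\to\infty$ proves (2) for $M_k$. □

The last step does not use stationarity, so it is also valid under $P^x$.

**3. Asymptotic normality.** Let $F_n(x;\cdot)$ be the law of $S_n^*$ under $P^x$. Let $\Delta(F,G)$ be the supremum of $|\int w\,dF-\int w\,dG|$ over all $w$ with $|w|\le1$ and Lipschitz constant at most $1$. This distance metrizes weak convergence. For a nondegenerate law $G$, conditional convergence to $G$ means that

$$\int_{\mathcal X}\Delta[G,F_n(x;\cdot)]\,\pi(dx)\to0,\tag{12}$$

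and quenched convergence means that

$$\Delta[G,F_n(x;\cdot)]\to0\quad\text{for a.e. }x\ (\pi).\tag{13}$$

By passing to subsequences, (12) holds iff $E[w(S_n^*)|X_0]\xrightarrow{p}\int w\,dG$ for every bounded continuous $w$. Equivalently, $S_n^*\Rightarrow G$ under $P(\cdot\,|A_n)$ whenever $A_n\in\mathcal F_0$ and $\inf_nP(A_n)>0$.

Three lemmas precede the main theorem. The first adapts a classical argument for strongly mixing sequences [Ibragimov and Linnik (1971), Theorem 18.1.1]. If $G$ is stable with index $\alpha$, let $(Z_s)$ be the Lévy process with $Z_1\sim G$, and let $G_s$ be the law of $Z_s$. Then $Z_s$ has the law of $s^{1/\alpha}Z_1+c(s)$, where $c$ is continuous and $c(0)=c(1)=0$. If $G$ has mean zero, then $c\equiv0$.

LEMMA 2. *If* (12) *holds, then $G$ is stable with some index $\alpha\in(0,2]$,* (9) *holds, and*

$$\max_{k\le n}\Big|\frac{b_k^\alpha}{b_n^\alpha}-\frac kn\Big|\to0,\qquad\max_{k\le n}\Big|\frac{a_k-ka_n/n}{b_n}-c\Big(\frac kn\Big)\Big|\to0.\tag{14}$$

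PROOF. By (12) and the Markov property, the normalized sums over a fixed number of long consecutive blocks are asymptotically independent, each with law $G$. By convergence of types, every convolution power of $G$ has the type of $G$. So $G$ is stable.

Put $v_n=b_n^\alpha$. Suppose that $j,k\to\infty$ and $v_j/(v_j+v_k)$ converges. Then $(S_{j+k}-a_j-a_k)/(v_j+v_k)^{1/\alpha}$ converges in law to a translate of $G$. By convergence of types and passage to subsequences,

$$v_{j+k}/(v_j+v_k)\to1\tag{15}$$

as $j\wedge k\to\infty$. In particular $v_n\ge\frac34(v_{\lfloor n/2\rfloor}+v_{\lceil n/2\rceil})$ for large $n$, which forces $v_n\to\infty$. Then $g(X_n)/b_n\xrightarrow{p}0$, and convergence of types gives $v_{n+1}/v_n\to1$. Thus (15) holds whenever $j+k\to\infty$. It follows that $\max_{k\le n}v_k/v_n\to1$ and that $v_{\lfloor sn\rfloor}/v_n\to s$ for rational $s>0$. These two facts give (9) and the first part of (14).

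Let $\gamma_n(k)=(a_k-ka_n/n)/b_n-c(k/n)$. If $k/n\to s$, then

$$T_{nk}-\gamma_n(k)=(b_k/b_n)S_k^*+c(k/n)$$

converges conditionally to $G_s$. If also $j/n\to t$ and $j+k\le n$, then both $T_{n,j+k}-\gamma_n(j)-\gamma_n(k)$ and $T_{n,j+k}-\gamma_n(j+k)$ converge in law to $G_{s+t}$. So $\gamma_n(j+k)-\gamma_n(j)-\gamma_n(k)\to0$ uniformly, and Lemma 1 applies. □

The next lemma shows that quenched convergence persists when the chain is restarted at a later time, although $X_j$ may have a singular law under $P^x$. Put

$$\rho_{nk}(x)=\Delta[G_{k/n},P^x(T_{nk}\in\cdot)],\qquad\rho_m(x)=\sup_{n\ge m}\max_{k\le n}\rho_{nk}(x).$$

LEMMA 3. *If* (12) *holds, then*

$$\max_{0\le j,k\le n}E\rho_{nk}(X_j)\to0.\tag{16}$$

*If* (13) *holds, then for a.e. $x$ there are $\eta_n\to0$ for which*

$$I_n=\{0\le j\le2n:E^x\rho_n(X_j)\le\eta_n\}$$

*contains $0$ and omits only $o(n)$ integers of $[0,2n]$; and* (16) *holds with $E^x$ in place of $E$.*

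PROOF. The first assertion follows from (12), (14) and stationarity.

Under (13), relation (14) gives $\rho_m\downarrow0$ a.e. Apply Birkhoff's theorem to $\rho_m$ and let $m\to\infty$. This shows that $n^{-1}\sum_{j\le2n}\rho_n(X_j)\to0$ a.s. By bounded convergence, the $E^x$-expectation of this average tends to $0$ for a.e. $x$. Together with $\rho_n(x)\to0$, this gives the assertion about $I_n$.

Fix such an $x$. If $j\le l\le2n$ and $l-j=o(n)$, then $T_{nl}-T_{nj}\to0$ in $P^x$-probability. Indeed, there is an $i\in I_n$ with $0\le j-i=o(n)$, and the definition of $I_n$ shows that both $T_{nl}-T_{ni}$ and $T_{nj}-T_{ni}$ tend to $0$.

It suffices to check (16) along sequences $j,k\le n$ with $k/n\to s$. The preceding paragraph settles the case $s=0$. If $s>0$, choose $l\in I_n$ with $j\le l\le j+k$ and $l-j=o(n)$. Conditioning first on $\mathcal F_l$ gives

$$E^x\rho_{nk}(X_j)\le E^x(2\wedge|T_{nl}-T_{nj}|)+E^x\rho_n(X_l)+\Delta[G_{(j+k-l)/n},G_{k/n}]\to0.\qquad\square$$

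A form of Egorov's theorem makes the constructions below independent of $x$. *If measurable functions $\phi_n$ tend to $0$ a.e., then there are positive constants $\varepsilon_n\to0$ such that, for a.e. $x$, $|\phi_n(x)|\le\varepsilon_n$ for all large $n$.* To see this, choose increasing $N_i$ with $\pi\{\sup_{n\ge N_i}|\phi_n|>1/i\}\le2^{-i}$, and use the Borel–Cantelli lemma.

Let $\mathcal P$ consist of $P$ and, when (13) holds, of the $P^x$ for all $x$ outside a null set. The null set may be enlarged as needed.

LEMMA 4. *Suppose that* (12) *holds and that $G$ has mean zero. Then there is one sequence $(h_n,H_n)$ that is an approximate solution to Poisson's equation under every member of $\mathcal P$. Under each member, its martingales satisfy* (2), *and $M_{nn}/b_n$ is bounded in $L^p$ for every $p>1$ with $E|Z_1|^p<\infty$.*

PROOF. Choose $\varepsilon_n\in(0,1/3)$, tending to $0$, that eventually bound the maximum in (16) under each member of $\mathcal P$. Put $\theta_n=1/\log(1/\varepsilon_n)$, so that $\varepsilon_n=o(\theta_n^p)$ for all $p$. Apply Proposition 1 to $f=\theta_n(g-a_n/n)/b_n$.

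The functions $\sin(\theta_nz)$ and $(1\wedge|\theta_nz|)^p$ are bounded and Lipschitz, uniformly in $n$. Since $G$ has a mean, $\alpha>1$. For $1<q<\alpha$ and large $n$, the relation $EZ_s=0$ gives

$$\delta\le C\theta_n^qE|Z_1|^q+C\varepsilon_n=o(\theta_n),\qquad\kappa_p^p\le\theta_n^pE|Z_1|^p+p\varepsilon_n=O(\theta_n^p).$$

Put $h_n=b_nh/\theta_n$ and $H_n=b_nH/\theta_n$. Then (6) gives the moment bounds and (8) gives (4). Summing (3) and using (14) gives (2). □

For a square integrable array, put $V_{nk}=\sum_{j\le k}E(D_{nj}^2|\mathcal F_{j-1})$. The Lindeberg–Feller conditions are that, for all $\varepsilon>0$,

$$\frac{V_{nn}}{b_n^2}\xrightarrow{p}1,\qquad\frac1{b_n^2}\sum_{k=1}^nE\big(D_{nk}^2\mathbf 1_{\{|D_{nk}|>\varepsilon b_n\}}\big|\mathcal F_{k-1}\big)\xrightarrow{p}0.\tag{17}$$

By the martingale central limit theorem, they imply that $M_{nn}/b_n$ converges to the standard normal law $\Phi$. If also $V_{n,\lfloor nt\rfloor}/b_n^2\xrightarrow{p}t$ for each $t\in[0,1]$, then $M_{n,\lfloor nt\rfloor}/b_n$ converges in $D[0,1]$ to a standard Brownian motion $\mathbb B$ [see Helland (1982)].

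THEOREM 2. *Let $G=\Phi$, and let $g$, $a_n$ and $b_n>0$ be arbitrary.*

(a) *Conditional convergence* (12) *holds iff some martingale approximation satisfies* (17).

(b) *Quenched convergence* (13) *holds iff there is an array that, under $P^x$ for a.e. $x$, is a martingale approximation satisfying* (17).

*In both cases the array may be chosen with $\max_{k\le n}\sup|D_{nk}|=o(b_n)$. It may in addition be chosen either nontriangular, or stationary and given by an approximate solution to Poisson's equation.*

PROOF. For sufficiency in (b), apply the martingale central limit theorem under $P^x$. For (a), apply it under $P(\cdot\,|A_n)$, where $A_n\in\mathcal F_0$ and $\inf_nP(A_n)>0$. This conditioning preserves the martingale property, (2) and (17).

For necessity, take the array of Lemma 4 and work under a fixed member of $\mathcal P$. A bar denotes division by $b_n$. By (2), (14) and (16), the conditional law of $\bar M_{n,j+k}-\bar M_{nj}$ given $\mathcal F_j$ is within $o_p(1)$ of $G_{k/n}$, uniformly for $j+k\le n$. These increments are bounded in $L^6$. So, with the same uniformity,

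$$\Big\|E[(\bar M_{n,j+k}-\bar M_{nj})^2|\mathcal F_j]-\frac kn\Big\|_1\to0,\qquad E(\bar M_{n,j+k}-\bar M_{nj})^4-3\frac{k^2}{n^2}\to0.\tag{18}$$

Fix $K$. For $k\le n$, divide $\{1,\ldots,k\}$ into at most $K$ consecutive blocks of length at most $\lceil n/K\rceil$. Let $U_i$ be the increment of $V_{n\cdot}/b_n^2$ over block $i$, and let $U_i'$ be its conditional expectation given the past before that block. By (5) and (18),

$$EU_i^2+\sum_{j\text{ in block }i}E\bar D_{nj}^4\le C/K^2+o(1).$$

The variables $U_i-U_i'$ are orthogonal, and $\|\sum_iU_i'-k/n\|_1\to0$ by (18). Hence $\|V_{nk}/b_n^2-k/n\|_1\le CK^{-1/2}+o(1)$, uniformly in $k$. Letting $K\to\infty$ gives

$$\max_{k\le n}\Big\|\frac{V_{nk}}{b_n^2}-\frac kn\Big\|_1\to0\tag{19}$$

and $\Lambda_n:=\sum_{k\le n}E\bar D_{nk}^4\to0$. These relations imply (17).

Next choose constants $\tau_n\to0$ with $\Lambda_n/\tau_n^3\to0$ under every member of $\mathcal P$. Replace $H_n$ by $H_n\mathbf 1_{\{|H_n|\le\tau_nb_n\}}$ minus its $Q(x;\cdot)$-mean. The new differences satisfy $|D'_{nk}|\le2\tau_nb_n$ and

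$$\sum_{k\le n}E|\bar D_{nk}-\bar D'_{nk}|\le2\Lambda_n/\tau_n^3,\qquad\sum_{k\le n}E(\bar D_{nk}-\bar D'_{nk})^2\le\Lambda_n/\tau_n^2.$$

So (2), (4) and uniform integrability are preserved, and so is (19), by the Schwarz inequality. This is the required stationary array.

Finally, apply (11) to this array. The resulting nontriangular approximation has $\max_{k\le n}\sup|D_k|=o(b_n)$. By (14) and (19), $\max_{i\le m}\|V_{mi}-b_i^2\|_1=o(b_m^2)$. Summing over the blocks in (11) therefore gives

$$\max_{k\le n}\Big\|\sum_{i\le k}E(D_i^2|\mathcal F_{i-1})-b_k^2\Big\|_1\le\sum_{j\le J}o(4^j)=o(b_n^2).$$

Thus (17) and (19) hold for it as well. □

REMARK 1. Suppose that $a_n=0$ and $b_n^2=ES_n^2<\infty$. Then asymptotic normality makes $(S_n^*)^2$ uniformly integrable, so the martingales of Lemma 4 satisfy $\max_{k\le n}\|S_k-M_{nk}\|_2=o(b_n)$. Thus part (a) contains Theorem 2 of Wu and Woodroofe (2004).

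3.1. *Stable limits.* By Lemma 2, all other possible limits are stable. Martingale approximations exist for them whenever the mean permits. For every index, the limit theorem is equivalent to an approximate form of the eigenvalue equation of Nagaev (1957).

THEOREM 3. *Let $G$ be a nondegenerate stable law with characteristic function $e^{\psi(t)}$.*

(a) *Under* (12), *a martingale approximation exists iff $G$ has mean zero. If $G$ has mean zero and* (13) *holds, then one approximation serves under $P^x$ for a.e. $x$.*

(b) *Relation* (12) *holds iff for each real $t$ there are complex $u_n\in L^1(\pi)$ with*

$$\|u_n-1\|_1+n\big\|Q\big(e^{it(g-a_n/n)/b_n}u_n\big)-e^{\psi(t)/n}u_n\big\|_1\to0.$$

PROOF. A limit in law of uniformly integrable centered variables has mean zero. The rest of (a) is Lemma 4.

For (b), let $\widehat Qu=Q(e^{it(g-a_n/n)/b_n}u)$ and $\lambda=e^{\psi(t)/n}$. If (12) holds, then $\max_{k\le n}\|\lambda^{-k}\widehat Q^k1-1\|_1\to0$ by (16). Take $u_n=n^{-1}\sum_{k=0}^{n-1}\lambda^{-k}\widehat Q^k1$, for which $n(\widehat Qu_n-\lambda u_n)=\lambda(\lambda^{-n}\widehat Q^n1-1)$. Conversely, $\widehat Q$ is a contraction on $L^1(\pi)$, so

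$$\|E(e^{itS_n^*}|X_0)-e^{\psi(t)}\|_1\le2\|u_n-1\|_1+n\|\widehat Qu_n-\lambda u_n\|_1.$$

Lévy's continuity theorem under $P(\cdot\,|A_n)$ now gives (12). □

The stable counterpart of (17) is the principle of conditioning [Jakubowski (1986); El Machkouri, Jakubowski and Volný (2020)]. Its hypothesis on an adapted array $\xi_{nk}$ is that, for every $t$,

$$\prod_{k=1}^nE(e^{it\xi_{nk}}|\mathcal F_{k-1})\xrightarrow{p}e^{\psi(t)}.\tag{20}$$

The next example shows that this hypothesis is not necessary for any nonnormal limit.

EXAMPLE 1. Let $G$ be any nondegenerate stable law with $\alpha<2$. Let $Y_k\sim G$, let $\epsilon_k$ be uniform on $\{0,1\}$, and let all of these be independent. Put

$$X_k=(Y_{k-2},Y_{k-1},Y_k,\epsilon_k),\qquad g(X_k)=\epsilon_k(Y_{k-2}+Y_k).$$

Under every $P^x$, $S_n=\sum_{k=1}^n(\epsilon_k+\epsilon_{k+2})Y_k+O_p(1)$. The weights $1$ and $2$ occur $n/2+O_p(\sqrt n)$ and $n/4+O_p(\sqrt n)$ times. A sum of $O(\sqrt n)$ of the $Y_k$ is $o_p(n^{1/\alpha})$. So (13) holds with $b_n^\alpha=(1/2+2^\alpha/4)n$ and suitable $a_n$.

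However, *no adapted array with $\sum_{k\le n}\xi_{nk}-S_n^*\xrightarrow{p}0$ satisfies* (20). Suppose that one does. Take $t=1$, put $\varphi=e^{\psi(1)}$, and let $\Pi_k$ be the partial products in (20). Replace $\xi_{nk}$ by $0$ once $|\Pi_k|<|\varphi|/2$. This is a predictable change, and it occurs with probability tending to $0$. For the new array, $\exp(i\sum_{j\le k}\xi_{nj})/\Pi_k$ is a martingale with modulus in $[1,2/|\varphi|]$. Its last value is within $o(1)$ of $e^{iS_n^*}/\varphi$ in $L^1$. By Doob's inequality,

$$P\Big(\min_{k\le n}|E(e^{iS_n^*}|\mathcal F_k)|\ge|\varphi|/2\Big)\to1.$$

On the other hand, averaging over $\epsilon_{k+2}$ gives $|E(e^{iS_n^*}|\mathcal F_k)|\le|\cos(Y_k/(2b_n))|+o(1)$, uniformly for $k\le n-2$. Since $P(|Y_1|>y)\sim Cy^{-\alpha}$ with $C>0$, one of these cosines has modulus below $|\varphi|/4$ with probability bounded away from $0$. This is a contradiction.

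**4. The invariance principle.** Let

$$\mathbb B_n(t)=(S_{\lfloor nt\rfloor}-a_{\lfloor nt\rfloor})/b_n,\qquad0\le t\le1.$$

Adding a coboundary can destroy the tightness of $\mathbb B_n$ without affecting the central limit theorem. See Example 3 of Wu and Woodroofe (2004), and Giraudo and Volný (2014). The results of this section show that tightness can always be restored in the same way.

COROLLARY 1. *Suppose that* (12) *holds with $G=\Phi$, and let $h_n$ be as in Theorem 2. Then $\mathbb B_n(t)+h_n(X_{\lfloor nt\rfloor})/b_n$ converges in law to $\mathbb B$ in $D[0,1]$. Moreover, $\mathbb B_n\Rightarrow\mathbb B$ iff $\max_{k\le n}|h_n(X_k)|=o_p(b_n)$.*

PROOF. By (3), (4) and (14), the corrected process is uniformly within $o_p(1)$ of $M_{n,\lfloor nt\rfloor}/b_n$, which converges by (17) and (19). If also $\mathbb B_n\Rightarrow\mathbb B$, then $h_n(X_{\lfloor nt\rfloor})/b_n$ is tight with continuous limits, and these vanish by (4). The converse is clear. □

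Under quenched convergence, the correction need not depend on $n$.

THEOREM 4. *Relation* (13) *holds with $G=\Phi$ iff there is a measurable $h:\mathcal X\to\mathbb R$ such that, under $P^x$ for a.e. $x$,*

$$h(X_n)/b_n\xrightarrow{p}0\quad\text{and}\quad\mathbb B_n(t)+h(X_{\lfloor nt\rfloor})/b_n\Rightarrow\mathbb B(t)\ \text{ in }D[0,1].$$

*In this case $h$ may be chosen so that the nontriangular martingale $M_k$ of Theorem 2 satisfies, under $P^x$ for a.e. $x$,*

$$\max_{0\le k\le n}|S_k-a_k+h(X_k)-M_k|=o_p(b_n).\tag{21}$$

PROOF. Sufficiency follows by taking $t=1$. For necessity it is enough to prove (21), because $M_k$ satisfies (2), (17) and (19).

Let $\mu_{ny}=n^{-1}\sum_{j=0}^{n-1}P^y(T_{nj}\in\cdot)$, and let $q_n(y)$ be $b_n$ times its smallest median. The law $\bar G=\int_0^1G_s\,ds$ has the unique median $0$, and $\Delta(\mu_{ny},\bar G)\le\rho_n(y)+o(1)$ uniformly in $y$. In particular, $q_n/b_n\to0$ a.e. We first show that, under $P^x$ for a.e. $x$,

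$$U_m:=\max_{k\le m/2}\ \sup_{n\ge m}\frac{|q_n(X_k)-q_m(X_k)|}{b_n}\xrightarrow{p}0,\tag{22}$$

$$\max_{k\le m/2}|S_k-a_k+q_m(X_k)-M_k|=o_p(b_m).\tag{23}$$

Fix an $x$ for which Lemma 3 and Theorem 2 apply, and fix $\varepsilon\in(0,1)$. Choose $\eta\in(0,\varepsilon)$ such that every law within $11\eta$ of $\bar G$ has all its medians in $[-\varepsilon,\varepsilon]$. Choose an integer $K>1/\eta$ with

$$K\,P\Big(\sup_{s\le1/K}|\mathbb B(s)|>\eta\Big)<\eta^2.$$

For large $m$, there are $0=l_0<l_1<\cdots<l_K\le m$ in $I_m$ with $l_i/m\to i/K$. Let

$$\Omega_m=\{\rho_m(X_{l_i})\le\eta\text{ and }|T_{m,l_i}-T_{m,l_{i-1}}|\le\eta\text{ for }1\le i\le K\}.$$

Then $P^x(\Omega_m^c)<\eta^2$ for large $m$. By Doob's inequality, the event

$$\Omega_m'=\Big\{\max_{k\le m}P^x(\Omega_m^c|\mathcal F_k)\le\eta\Big\}$$

has probability at least $1-\eta$. By (14), if $m$ is large and $n\ge m$, then $b_m\le\frac54b_n$ and $\max_{k\le n}|a_k-ka_n/n|\le\eta b_n/8$. So on $\Omega_m$ we have $|T_{n,l_i}-T_{n,l_{i-1}}|\le2\eta$ for all $n\ge m$ at once.

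Now work on $\Omega_m'$, with $m$ large. For $n\ge m$ and $l_{i-1}\le k<l_i$, consider

$$\nu=\frac1n\sum_{j=k}^{k+n-1}P^x(T_{nj}-T_{n,l_{i-1}}\in\cdot\,|\mathcal F_k).$$

This is $\mu_{n,X_k}$ translated by $T_{nk}-T_{n,l_{i-1}}$. Starting the $n$ terms of the sum at $l_i$ instead of $k$ moves $\nu$ by at most $2(l_i-k)/n\le3\eta$ in the distance $\Delta$. Replacing $T_{n,l_{i-1}}$ by $T_{n,l_i}$ then moves it by at most

$$E^x(2\wedge|T_{n,l_i}-T_{n,l_{i-1}}|\,|\mathcal F_k)\le4\eta.$$

The result is $E^x(\mu_{n,X_{l_i}}|\mathcal F_k)$, whose distance from $\bar G$ is at most $E^x[\rho_m(X_{l_i})|\mathcal F_k]+\eta\le4\eta$. So the medians of $\nu$ lie in $[-\varepsilon,\varepsilon]$. Therefore, on $\Omega'_m$,

$$|S_k-a_k+q_n(X_k)-(S_{l_{i-1}}-a_{l_{i-1}})|\le2\varepsilon b_n\quad\text{for all }n\ge m,\ l_{i-1}\le k<l_i.\tag{24}$$

Comparing (24) for $n$ and for $m$ gives $U_m\le5\varepsilon$ on $\Omega_m'$. This proves (22). For (23), use (24) with $n=m$. By (2), each $S_{l_i}-a_{l_i}-M_{l_i}$ is $o_p(b_m)$. By the functional limit theorem for $M_k$ and the choice of $K$, all the differences $|M_k-M_{l_{i-1}}|$ are at most $2\eta b_m$ with probability at least $1-\eta^2-o(1)$. Since $\varepsilon$ is arbitrary, (23) follows.

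It remains to assemble $h$ from the $q_m$. By (22) and the form of Egorov's theorem above, there are constants $\varepsilon_m\to0$ with $P^x(U_m>\varepsilon_m)\to0$ for a.e. $x$. Choose sets $\mathcal X_m$ with $\pi(\mathcal X_m^c)\le m^{-3}$ on which $q_m$ is bounded and $q_n/b_n\to0$ uniformly as $n\to\infty$. By the Borel–Cantelli lemma, $X_0,\ldots,X_m\in\mathcal X_m$ for all large $m$, a.s. under $P$ and hence under $P^x$ for a.e. $x$. So the sets

$$\mathcal Y_m=\{y\in\mathcal X_m:|q_n(y)-q_m(y)|\le\varepsilon_mb_n\text{ for all }n\ge m\}$$

satisfy $P^x(X_k\in\mathcal Y_m\text{ for all }k\le m/2)\to1$ for a.e. $x$.

Let $N(y)$ be the least $m$ with $y\in\mathcal Y_m$, and put $h(y)=q_{N(y)}(y)$. Put $h(y)=0$ if there is no such $m$. Then

$$\sup_{y\in\mathcal Y_m}|h(y)-q_m(y)|=o(b_m).$$

To see this, fix $m_0$ and let $y\in\mathcal Y_m$, so that $N(y)\le m$. If $N(y)\ge m_0$, the difference is at most $b_m\sup_{i\ge m_0}\varepsilon_i$. On $\{N<m_0\}$, the function $h$ is bounded and $q_m/b_m\to0$ uniformly. Relation (21) now follows from (23) with $m=2n$. □

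Neither the normal limit nor the almost everywhere convergence can be dropped from Theorem 4.

EXAMPLE 1 (Continued). Let $h_n$ be any functions with $h_n(X_0)=o_p(b_n)$, and put $C_k=[S_k-a_k+h_n(X_k)]/b_n$. Given $|Y_k|>4b_n$, and uniformly for $1\le k\le n-3$,

$$C_{k+1}-C_{k-1}=\frac{\epsilon_kY_k+h_n(X_{k+1})}{b_n}+o_p(1),\qquad C_{k+3}-C_{k+1}=\frac{\epsilon_{k+2}Y_k-h_n(X_{k+1})}{b_n}+o_p(1).$$

Here $\epsilon_k$ and $\epsilon_{k+2}$ are independent of $X_{k+1}$, which includes $Y_k$. So both increments exceed $1$ in modulus with conditional probability at least $1/4-o(1)$. The unconditional probability is thus at least a positive multiple of $1/n$, and these events are independent for $k=7,14,\ldots$. Two adjacent large increments therefore occur with probability bounded away from $0$. Hence $C_{\lfloor nt\rfloor}$ is not tight in the Skorokhod $J_1$ topology.

EXAMPLE 2. In this example $g\in L^2(\pi)$, $ES_n^2\sim n$, and (12) holds with $G=\Phi$, $a_n=0$ and $b_n=\sqrt n$. Yet there is no measurable $h$ for which $[S_{\lfloor nt\rfloor}+h(X_{\lfloor nt\rfloor})]/\sqrt n\Rightarrow\mathbb B$ under $P$.

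For $j\ge3$ and $i\in\mathbb Z$, put $L_j=(j!)^2$, $n_j=jL_j$ and $\ell_j(i)=\log^+[n_j/(|i|\vee L_j)]$. Let $\xi_i\sim\Phi$. Let $\zeta_{ji}=\pm1$ with probability $1/(2n_j)$ each, and $\zeta_{ji}=0$ otherwise. Take all these variables independent, and let $X_k$ record those with $i\le k$. Define

$$Y_{jk}=\frac{\sqrt{n_j}}{\log j}\sum_i\ell_j(k-n_j-i)\zeta_{ji},\qquad g(X_k)=\xi_k+\sum_{j\ge3}(Y_{jk}-Y_{j,k-1}).$$

We have $\sum_i\ell_j(i)^2\le Cn_j$ and $\sum_i[\ell_j(i+1)-\ell_j(i)]^2\le C/L_j$. Since $\ell_j(i)$ is a $1$-Lipschitz function of $\log(|i|\vee1)$, also $\sum_i[\ell_j(i+m)-\ell_j(i)]^2\le Cm$. As $L_{j+1}\ge2n_j$, it follows that

$$\sum_jE(Y_{jm}-Y_{j0})^2\le Cm\sum_j\frac{\min(m/L_j,\,1,\,n_j/m)}{\log^2j}=o(m).\tag{25}$$

This proves the positive assertions.

Suppose that an $h$ as above exists, and put $R_k=S_k+h(X_k)-(\xi_1+\cdots+\xi_k)$. The process $R_{\lfloor nt\rfloor}/\sqrt n$ is tight with continuous limits and tends to $0$ at each $t$. So $\max_{k\le n}|R_k|=o_p(\sqrt n)$. Since also $EY_{j0}^2=o(n_j)$, the events

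$$B_j=\Big\{|Y_{j0}|+\max_{k\le n_j}|R_k|>\sqrt{n_j}/4\Big\}$$

have probabilities tending to $0$.

Let $A_{jk}$ be the event that exactly one $\zeta_{ji}$ with $k-2n_j<i<k$ is nonzero, and that its index satisfies $|k-n_j-i|\le L_j$. Then $|Y_{jk}|=\sqrt{n_j}$ on $A_{jk}$, and $p_j=P(A_{jk})\asymp1/j$. The count $N_j=\sum_{k=1}^{n_j}\mathbf 1_{A_{jk}}$ is at most $2L_j+1$ times the number of nonzero $\zeta_{ji}$ with $|i|<2n_j$. So $N_j/(n_jp_j)$ is bounded in $L^2$.

The sum $\sum_{j'\ne j}(Y_{j'k}-Y_{j'0})$ is independent of $A_{jk}$. By (25), it is $o_p(\sqrt{n_j})$ uniformly in $k\le n_j$. Averaging over $k$ and using stationarity gives

$$P\big(|h(X_0)|<\sqrt{n_j}/2\ \big|\ A_{j0}\big)\le\frac{E(N_j\mathbf 1_{B_j})}{n_jp_j}+o(1)\to0.$$

Choose $K$ such that $A=\{|h(X_0)|\le K\}$ has positive probability. Then $P(A\cap A_{j0})=o(p_j)$. But the $A_{j0}$ are independent and $\sum_jp_j=\infty$, so $\sum_{j\le J}\mathbf 1_{A_{j0}}/\sum_{j\le J}p_j\to1$ in $L^2$. Integrating over $A$ gives $P(A)=0$, a contradiction.
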